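# Three chiral generations from exact vacua of the matrix model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct exact brane solutions of the IKKT matrix model with an effective potential, in which the electroweak and singlet Higgs fields are included to all orders. They carry three chiral generations with arbitrary quark masses and mixings. The ratio of the mirror fermion masses to the $W$ mass grows as the square root of the matrix size, which is the optimal rate. The solutions are global minima of a known soft deformation of the $\mathcal N=4$ potential. If a small generic Majorana mass is added, the only light fermions are the quarks and leptons of the standard model and three right-handed neutrinos. The construction rests on a family of glued fuzzy spheres with an arbitrary unitary matrix as modulus. All results are analytic and hold at tree level.

## 1 Introduction

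The main result of this paper is a class of exact, classically stable backgrounds of the softly deformed IKKT model [1] whose light fermions are precisely three generations of quarks and leptons. They can equally be read as vacua of softly broken $\mathcal N=4$ super-Yang-Mills (SYM) theory.

Our starting point is the work of Steinacker and Zahn [2]. Using the embedding of the standard model given in [3], they realized the electroweak Higgs as part of the geometry of fuzzy branes. Mirror fermions cannot be avoided on such product backgrounds [4], and the Higgs serves to make them massive. Several problems remained:

- The singlet Higgs is an unstable mode, whose stabilization was assumed.
- There are two generations.
- The mirror fermions have tree-level mass of only about $\sqrt2\,m_W$.
- The fermion spectrum at finite matrix size was obtained from an ansatz and from numerics.

Later work addressed these problems in part. Three generations were obtained in [5], where the mirror fermions are removed by a postulated warp factor. Numerical solutions with vector-like asymptotic zero modes were found in [6]. The squashed $SU(3)$ branes of [7] lead to three generations. Steinacker [8] combined them with point branes, and observed that a Higgs localized on a large brane makes the mirror fermions heavier than the $W$. There the Higgs expectation values were assumed, and further light fermions remain.

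Closest to our work is that of Sperling and Steinacker [9]. They wrote a soft potential as a sum of squares and found exact minima with Higgs links, including a chiral one on a small brane. The spectra were studied numerically, and the standard model was discussed qualitatively. We use their potential and first-order equation, and the point branes and localized Higgs of [8]. Mirror splitting is also known in $\mathcal N=2$ models [10], where the matter content can be chosen freely.

To state the results, let

$$\mathfrak g=\mathfrak{su}(3)_c\oplus\mathfrak{su}(2)_L\oplus\mathfrak u(1)_Y\oplus\mathfrak u(1)_5\oplus\mathfrak u(1)_B\oplus\mathfrak u(1)_{\rm tr}$$

be the low-energy gauge algebra of [2]. Let $V$ be the potential of [9], given in (2.2) below. Let $m$ be a Majorana mass for the four Weyl fermions of $\mathcal N=4$ SYM, that is, a complex symmetric $4\times4$ matrix.

**Theorem 1.** *For every $m$ in an open dense subset of a neighborhood of $0$, and for all complex $3\times3$ matrices $y_u,y_d$, there are backgrounds of matrix size $63N+16$ with the following properties as $N\to\infty$.*

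*(a) They are exact global minima of $V$. After rescaling, they also solve the equations of motion of [2].*

*(b) The unbroken gauge algebra is $\mathfrak{su}(3)_c\oplus\mathfrak u(1)_Q\oplus\mathfrak u(1)_B\oplus\mathfrak u(1)_{\rm tr}$. A charged pair $W^\pm$ and two neutral vector bosons have masses of order $m_W$, and asymptotically complete this algebra to $\mathfrak g$. All other vector bosons are heavier than $c\sqrt N\,m_W$, with $c>0$ independent of $N$.*

*(c) Exactly 48 Weyl fermions have mass $O(m_W)$. They form three generations $(Q_L,u_R,d_R,l_L,\nu_R,e_R)$, whose couplings to $\mathfrak{su}(3)_c\oplus\mathfrak{su}(2)_L\oplus\mathfrak u(1)_Y$ tend to those of the standard model. The mass matrices are $m_W(y_u+o(1))$ for $u$ and $\nu$, and $m_W(y_d+o(1))$ for $d$ and $e$. All other fermions are heavier than $c\sqrt N\,m_W$.*

The second result concerns the unmodified Dirac operator, and therefore applies to the action of [2] itself.

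**Theorem 2.** *For $m=0$ and all $y_u,y_d$, there are backgrounds of matrix size $36N+7$ satisfying (a) and (b). Up to corrections $o(m_W)$, the mass matrix of the light fermions is the direct sum of a matter sector and a gaugino sector. The matter sector satisfies (c). The gaugino sector contains at most four light Dirac color triplets, which are vector-like.*

The mechanism is as follows. Any number of spin-1 fuzzy spheres can be glued by an arbitrary unitary matrix at no cost in energy. Three glued spheres and a point brane can support exactly one Dirac zero mode, whose mass is a *complex* modulus. On a stack of such branes this modulus becomes an arbitrary complex matrix $A$. The left-handed fermions lie in $\ker A$ and the right-handed ones in $\ker A^\dagger$. These spaces can be placed on different parts of the stack, which makes the light spectrum chiral.

We should also state the limitations. The number of generations and the masses are choices of moduli, not predictions. There are many flat scalar directions, and the lepton and quark mass matrices coincide at leading order. Quantum corrections are not computed.

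Section 2 recalls the model. The solutions are given in section 3, and their fermionic modes in section 4. The theorems are proved in section 5, with two lemmas deferred to the appendices.

## 2 The matrix model

### 2.1 Potential and equations of motion

On the quantum plane $\mathbb R^4_\theta$, the IKKT model becomes noncommutative $\mathcal N=4$ SYM [11]. We consider backgrounds given by six constant Hermitian matrices $X^a$, $a=4,\dots,9$, acting on a finite-dimensional space $\mathcal H$. Their tree-level spectrum is the same as on ordinary Minkowski space.

In [2] a term $f(\operatorname{tr}X^aX^a)$ is added to the potential, which gives the equation of motion

$$\Box X^a\equiv[X^b,[X^b,X^a]]=2R^2X^a,\qquad R^2\propto-f'. \tag{2.1}$$

We choose units with $R=1$, and set $Z_j=X^{2j+2}+iX^{2j+3}$ for $j=1,2,3$. In the Hilbert-Schmidt norm, the potential of [9] at its critical mass is

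$$\begin{aligned}V&=\sum_{a<b}\|[X^a,X^b]\|^2-6\operatorname{Re}\operatorname{tr}Z_1[Z_2,Z_3]+\operatorname{tr}X^aX^a\\&=\sum_{(ijk)\ {\rm cyclic}}\|[Z_i,Z_j]-Z_k^\dagger\|^2+\tfrac14\Big\|\sum_j[Z_j,Z_j^\dagger]\Big\|^2 .\end{aligned} \tag{2.2}$$

Suppose that

$$[Z_i,Z_j]=\varepsilon_{ijk}Z_k^\dagger . \tag{2.3}$$

The Jacobi identity then gives $\sum_j[Z_j,Z_j^\dagger]=0$, so the background is a global minimum of $V$ [9]. It also follows that $\Box=\sum_j[Z_j^\dagger,[Z_j,\cdot\,]]$. Hence $\Box Z_1=2[Z_3^\dagger,Z_2^\dagger]=2Z_1$, and likewise for $Z_2,Z_3$. Thus every solution of (2.3) has property (a).

### 2.2 Mass operators

The vector boson masses are the singular values of

$$d:\ x\mapsto([X^a,x])_a,\qquad x\in\operatorname{End}\mathcal H .$$

The fermion masses are the singular values of $M+m$ on $\mathbb C^4\otimes\operatorname{End}\mathcal H$, where $M$ is the chiral block of the internal Dirac operator. In a spinor basis adapted to $SU(3)\subset SO(6)$, we have $M(\lambda,\psi_i)=(\chi,\xi_i)$ with

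$$\chi=Z_i^\dagger\psi_i,\qquad \xi_i=-Z_i^\dagger\lambda+\varepsilon_{ijk}Z_j\psi_k . \tag{2.4}$$

Here the $Z_i$ act by commutators, and repeated indices are summed. Equation (2.3) implies

$$Z_i\xi_i=\chi-Z_iZ_i^\dagger\lambda . \tag{2.5}$$

If the background is a direct sum of branes, $M$ acts separately on each block of $\operatorname{End}\mathcal H$. Two opposite off-diagonal blocks combine into Dirac fermions. It then suffices to consider one of them, with the left-handed components in the domain of $M+m$ and the right-handed ones in its target. A *point brane* is the solution $Z_i=0$ on $\mathbb C$. The block linking it to a brane on $\mathcal K$ is $\mathcal K$ itself, and we denote the corresponding operator by $M_{\mathcal K}$.

We use degenerate perturbation theory in the following standard form.

**(P)** Let $D(v)=D_0+vD_1+O(v^2)$, and let $\Pi$ project onto $(\operatorname{ran}D_0)^\perp$. The singular values of $D(v)$ that vanish at $v=0$ are $v$ times those of $\Pi D_1|_{\ker D_0}$, up to $O(v^2)$. The associated singular subspaces converge to those of this operator.

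### 2.3 The need for soft terms

Theorem 1 cannot hold for the action of [2], whatever the background. Let $x$ be a Hermitian generator of an unbroken $SU(3)_c$. For $m=0$, the space $\mathbb C^4\otimes x$ consists of massless gluinos.

Moreover, the shift $X^4\to X^4+\epsilon x$ leaves all commutators unchanged. Since $x$ is a sum of commutators of unbroken generators, $\operatorname{tr}xX^4=0$. The potential of [2] therefore changes by $\epsilon^2f'\operatorname{tr}x^2+O(\epsilon^4)$. By (2.1), $f'<0$ for every noncommuting solution, so this mode is tachyonic. The potential (2.2) has no such instability, and $m$ will lift the gluinos.

## 3 Exact solutions from glued fuzzy spheres

### 3.1 A family of solutions

From now on, lower indices $a,b,c$ take the values $1,2$, and $\operatorname{tr}_2$ is the partial trace over $\mathbb C^2$.

**Lemma 1.** *Let $\mathcal H=\mathcal H_0\oplus\mathcal H_1$. Let $B,C:\mathcal H_1\to\mathbb C^2\otimes\mathcal H_0$ have components $B_a,C_a:\mathcal H_1\to\mathcal H_0$, and satisfy*

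$$BB^\dagger=CC^\dagger=1,\qquad\operatorname{tr}_2(CB^\dagger)=0 . \tag{3.1}$$

*Then (2.3) is solved by*

$$Z_1=B_1+C_2^\dagger,\qquad Z_2=B_2-C_1^\dagger,\qquad Z_3=B_a^\dagger C_a . \tag{3.2}$$

*Proof.* The trace condition says $B_aC_a^\dagger=0$, so $[Z_1,Z_2]=C_a^\dagger B_a-B_aC_a^\dagger=Z_3^\dagger$. The other two conditions give $B_aZ_3=C_a$ and $Z_3C_a^\dagger=B_a^\dagger$. Therefore $[Z_2,Z_3]=C_2+B_1^\dagger=Z_1^\dagger$ and $[Z_3,Z_1]=B_2^\dagger-C_1=Z_2^\dagger$. ∎

To solve (3.1), take $\mathcal H_0=\mathbb C^n$ and $\mathcal H_1=(\mathbb C^2\otimes\mathbb C^n)\oplus\mathcal P$, where $\mathcal P$ carries the point branes. Let $B$ be the projection onto the first summand. Choose unit vectors $\vec n_1,\dots,\vec n_n\in\mathbb R^3$ and any $U\in U(n)$, and put

$$C=TBO,\qquad T=(1\otimes U)\sum_p\vec n_p\!\cdot\!\vec\sigma\otimes|p\rangle\langle p| . \tag{3.3}$$

The unitary $O$ is either the identity or a product of plane rotations, involving distinct $p$ and distinct points. Each rotates a point into a state $|w\rangle\otimes|p\rangle$ with $\langle w|\vec n_p\!\cdot\!\vec\sigma|w\rangle=0$. Such a rotation changes $BOB^\dagger$ by a multiple of $|w\rangle\langle w|\otimes|p\rangle\langle p|$, which does not contribute to $\operatorname{tr}_2(CB^\dagger)$. Hence (3.1) holds for all $U$, all $\vec n_p$ and all rotation angles.

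For $n=1$ and $T=i\sigma_2$, the $Z_i$ are the real generators of $\mathfrak{so}(3)$. Thus (3.3) describes $n$ spin-1 fuzzy spheres with orientations $\vec n_p$. They are glued to each other by $U$, and to the points by $O$. Without points, the solution reads

$$Z_a=\langle a|+E_a,\qquad E_a=\varepsilon_{ab}T^{-1}|b\rangle,\qquad Z_3=T, \tag{3.4}$$

where $\langle a|:\mathcal H_1\to\mathcal H_0$ and $E_a:\mathcal H_0\to\mathcal H_1$.

### 3.2 Two elementary branes

The first brane, $\mathcal K\cong\mathbb C^9$, has $n=3$. Its moduli $t=(U,\vec n_p)$ range over the connected real-analytic manifold $\mathcal T=U(3)\times(S^2)^3$. We work near the point $t_*$ given by

$$\vec n_p=\vec e_p,\qquad U_*=\frac12\begin{pmatrix}0&\sqrt2&\sqrt2\\ \sqrt2&1&-1\\ \sqrt2&-1&1\end{pmatrix}. \tag{3.5}$$

There $T=\sum_p\sigma_p\otimes U_*|p\rangle\langle p|$.

The second brane, $\mathcal K'\cong\mathbb C^3$, is a single sphere with $T'=u\sigma_3$. The phase $u$ is fixed in Lemma 3.

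Both branes are irreducible. Indeed, a matrix commuting with all $X^a$ commutes with the projector $Z_3^\dagger Z_3$ onto $\mathcal H_1$, and hence with $\langle a|$. It therefore has the form $x_0\oplus(1\otimes x_0)$, which settles the case of $\mathcal K'$. For $\mathcal K$ at $t_*$, $x_0$ also commutes with $U_*|p\rangle\langle p|$ and their adjoints. So it is diagonal and commutes with $U_*$, and is thus scalar.

### 3.3 Links

The singlet Higgs will consist of two links. We check that neither is of the pure gauge form $\delta X^a=[X^a,x]$.

The first link rotates a point $|0\rangle$ into $\mathcal K'$. It has $\delta Z_3|0\rangle\ne0$ and $\delta Z_3^\dagger|0\rangle=0$. For a gauge variation these two vectors would be $Z_3'x|0\rangle$ and $Z_3'^\dagger x|0\rangle$. This is impossible, because $Z_3'$ is normal.

The second link glues $\mathcal K'$ to the first sphere of $\mathcal K$. In the block $\operatorname{Hom}(\mathcal K',\mathcal K)$ it has $\delta B=0$ and $\delta T=i(1\otimes e_1)T'$. If it were pure gauge, we could take $x$ to preserve the splitting $\mathcal H_0\oplus\mathcal H_1$. Then $\delta B=0$ gives $x=x_0\oplus(1\otimes x_0)$ with $x_0\in\mathbb C^3$, and

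$$T(1\otimes x_0)-(1\otimes x_0)T'=i(1\otimes e_1)T' .$$

At $t_*$, the $\sigma_1$ and $\sigma_2$ components force $x_0\propto e_3$. The $\sigma_3$ component then requires $e_1\propto(U_*-u)e_3$, which is false.

Irreducibility and the non-triviality of the links are open conditions, so they persist near $t_*$.

## 4 Chiral fermions

### 4.1 A point brane and glued spheres

Consider a brane $\mathcal K$ of the form (3.4). For $x,y\in\mathcal H_0$ define

$$\Psi(x)=(\lambda=0,\ \psi_a=T^{-1}E_ax,\ \psi_3=x),\qquad\iota(y)=(\chi=0,\ \xi_a=0,\ \xi_3=y).$$

**Lemma 2.** *The equation $M_{\mathcal K}\Psi=\iota(y)$ holds if and only if $\Psi=\Psi(x)$ for some $x$, and*

$$y=-2\hat U^\dagger U^\dagger x,\qquad\hat U_{pq}=(\vec n_p\!\cdot\!\vec n_q)\,U_{pq}. \tag{4.1}$$

*In particular, $\dim\ker M_{\mathcal K}=\dim\ker\hat U$.*

*Proof.* Suppose $M_{\mathcal K}\Psi=\iota(y)$. Since $Z_3y=0$, (2.5) gives $Z_i^\dagger\lambda=0$ for all $i$, and hence $\lambda=0$ by (3.4). Let $\psi_i^0$ and $\psi_i^1$ be the components of $\psi_i$ in $\mathcal H_0$ and $\mathcal H_1$, and put $x=\psi_3^0$.

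The equations $\xi_a=0$ read $Z_a\psi_3=Z_3\psi_a$. They are equivalent to $\psi_3^1=0$ and $\psi_a^1=T^{-1}E_ax$. The $\mathcal H_1$ component of $\xi_3$ is $T^{-1}|a\rangle\psi_a^0$, so $\psi_a^0=0$. Its $\mathcal H_0$ component is $-\operatorname{tr}_2(T^{-2})x$. This gives (4.1), because $\operatorname{tr}_2T^2=2U\hat U$.

Conversely, $\Psi(x)$ has these $\xi_i$, and $\chi=0$ follows from (2.5). ∎

It follows that $M_{\mathcal K'}$ is invertible. For $\mathcal K$ at $t_*$ we have $\hat U=\operatorname{diag}(0,\frac12,\frac12)$. There is then exactly one left-handed zero mode $\psi_L\propto\Psi(U_*e_1)$, and one right-handed zero mode $\psi_R\in\ker M_{\mathcal K}^\dagger$. We normalize both.

### 4.2 Yukawa couplings

Now vary $\delta_hU=ihU$ at $t_*$, with $h$ Hermitian. We claim that the Yukawa coupling $\langle\psi_R,\delta_hM\,\psi_L\rangle$ takes every complex value.

To see this, note that $\iota(e_2)$ and $\iota(e_3)$ lie in the range of $M_{\mathcal K}$ by Lemma 2, while $\iota(e_1)$ does not. Hence $\langle\psi_R,\iota(y)\rangle=c_0y_1$ with $c_0\ne0$. Differentiate the identity $M_{\mathcal K}\Psi(x)=-2\iota(\hat U^\dagger U^\dagger x)$ at fixed $x=U_*e_1$, and pair the result with $\psi_R$. This gives

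$$\langle\psi_R,\delta_hM\,\Psi(U_*e_1)\rangle=-2c_0\,\overline{\delta_hU_{11}},\qquad\delta_hU_{11}=\tfrac{i}{\sqrt2}(h_{12}+h_{13}),$$

which proves the claim. We can therefore choose Hermitian $h_1,h_2$ with

$$\langle\psi_R,\delta_{h_1}M\,\psi_L\rangle=1,\qquad\langle\psi_R,\delta_{h_2}M\,\psi_L\rangle=i . \tag{4.2}$$

It is essential that both values are available. With a single real modulus, the mass matrix on a stack would be Hermitian up to a phase, and the spectrum would be vector-like.

### 4.3 Other blocks and gauginos

The remaining blocks are controlled by two lemmas, proved in appendices A and B.

**Lemma 3.** *At $t_*$, the operator $M$ is invertible on $\operatorname{Hom}(\mathcal K',\mathcal K)$ for all but finitely many phases $u$.*

We fix such a phase.

**Lemma 4.** *Fix a sufficiently small neighborhood of $t_*$. For every $m$ in an open dense subset of a neighborhood of $0$, it contains a point $t$ with the following properties.*

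1. *$M_{\mathcal K}+m$ has a one-dimensional kernel, and (4.2) holds for its zero modes with suitable $h_1,h_2$.*
2. *$M+m$ is invertible on $\operatorname{End}\mathcal K$, $\operatorname{End}\mathcal K'$, $\operatorname{Hom}(\mathcal K',\mathcal K)$, $\mathcal K'$ and $\mathbb C$.*

Thus a shift of the moduli keeps the mode of section 4.1 massless, while every other fermion becomes massive. For Theorem 1 we use this $t$, and for Theorem 2 we use $t_*$. Neither choice depends on $N$.

## 5 Symmetry breaking and 4-dimensional fields

### 5.1 The background

Let $\mathcal P=\mathbb C\oplus\mathbb C^3$ carry one leptonic and three baryonic points. We take

$$\mathcal H=(\mathcal K\otimes\mathcal M)\oplus(\mathcal K'\otimes\mathcal P')\oplus\mathcal P,\qquad\mathcal M=(\mathbb C^2\otimes\mathcal M_L)\oplus\mathcal M_u\oplus\mathcal M_d\oplus(\mathbb C^3\otimes\mathcal M_c), \tag{5.1}$$

with $\mathcal M_L=\mathcal M_u=\mathcal M_d=\mathbb C^N$ and $N\ge6$. For Theorem 1 we set $\mathcal M_c=\mathbb C^N$ and $\mathcal P'=\mathcal P$. For Theorem 2 we set $\mathcal M_c=0$ and let $\mathcal P'$ be the leptonic line. This gives the stated matrix sizes.

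**Binding the stacks.** Let $\Omega$ be the unitary $N\times N$ Fourier matrix, and $D=\operatorname{diag}(0,0,0,1,\dots,N-3)$. Define

$$A_0=(1_2\otimes A_L)\oplus A_u\oplus A_d\oplus(1_3\otimes A_c),$$

$$A_L=\Omega D,\qquad A_u=2A_L,\qquad A_d=3A_L,\qquad A_c=\Omega\operatorname{diag}(1,\dots,N).$$

A matrix $x$ commuting with $A_L$ and $A_L^\dagger$ commutes with $D$, so $x=\hat x\oplus\operatorname{diag}(x_4,\dots,x_N)$. It also satisfies $x\Omega e_q=x_q\Omega e_q$ for $q>3$. Since $\Omega$ has no zero entries, all $x_q$ agree. Since $(\Omega_{pq})_{p\le3<q}$ has rank 3 by the Vandermonde determinant, $x$ is scalar.

The same reasoning applies to the other blocks, and the four blocks are pairwise unitarily inequivalent. Hence the commutant of $A_0$ and $A_0^\dagger$ consists of

$$x=(x_L,x_u,x_d,x_c)\in\mathfrak{gl}(2)\oplus\mathbb C\oplus\mathbb C\oplus\mathfrak{gl}(3)=\mathfrak g_{\mathbb C}. \tag{5.2}$$

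If $\mathcal M_c=0$, then $x_c$ acts only on the baryonic points. The hypercharge is $Y=(0,1,-1,-\frac13)$, as in [2].

**Singlet Higgs.** Let $S:\mathcal P'\to\mathcal M$ be the isometry that maps the leptonic point to $e_1\in\mathcal M_u$. For Theorem 1 it also maps $w\in\mathbb C^3$ to $w\otimes e_1\in\mathbb C^3\otimes\mathcal M_c$.

**Electroweak Higgs.** Choose orthonormal bases in the three-dimensional kernels of $A_{L,u,d}$ and of their adjoints. Define $\phi:\ker A_0\to\ker A_0^\dagger$ by the following blocks, and extend it by zero.

| From | To | Block |
|---|---|---|
| $\ker A_u$ | $e_1\otimes\ker A_L^\dagger$ | $1_3$ |
| $\ker A_d$ | $e_2\otimes\ker A_L^\dagger$ | $1_3$ |
| $e_1\otimes\ker A_L$ | $\ker A_u^\dagger$ | $\kappa_N\,y_u/\sqrt N$ |
| $e_2\otimes\ker A_L$ | $\ker A_d^\dagger$ | $\kappa_N\,y_d/\sqrt N$ |

These are neutral components of doublets with $Y=\pm1$. The number $\kappa_N$ is fixed in section 5.2.

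**The solution.** Put $A=\Lambda A_0+\phi$, and write $A=A_1+iA_2$ with $A_1,A_2$ Hermitian. In (3.3) we take $\mathcal H_0=(\mathbb C^3\otimes\mathcal M)\oplus\mathcal P'$, with the orientations of $\mathcal K$ and $\mathcal K'$, and

$$U(v)=\exp\Big(iv\big[h_1\otimes A_1+h_2\otimes A_2+\Lambda(e_1\otimes S+{\rm h.c.})\big]\Big)\,\big((U_t\otimes1)\oplus u1\big). \tag{5.3}$$

Here $U_t$ is the gluing matrix of $\mathcal K$. The matrix $O$ rotates each point of $\mathcal P'$ into its own copy of $\mathcal K'$ by the angle $\Lambda v$.

By Lemma 1 this solves (2.3) exactly for all $v$ and $\Lambda$, which proves (a). To find the spectrum we fix $N$, take $\Lambda$ large, and then take $v>0$ small.

### 5.2 Gauge bosons and masses

At $v=0$ the background is a direct sum of three inequivalent types of irreducible branes. Therefore

$$\ker d=\mathcal A=\operatorname{End}\mathcal M\oplus\operatorname{End}\mathcal P'\oplus\operatorname{End}\mathcal P .$$

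The range of $d$ is invariant under left and right multiplication by $\mathcal A$, so $\Pi$ commutes with these multiplications. By (P), the small masses are $v$ times the singular values of $x\mapsto[\Pi\delta X,x]$ on $\mathcal A$, where $\delta X=\partial_vX|_{v=0}$. From (5.3),

$$\Pi\delta X=\eta\otimes A+\Lambda\,\eta'\otimes S+\Lambda\,\eta''\otimes j+{\rm h.c.} \tag{5.4}$$

Here $j:\mathcal P\to\mathcal P'$ is the projection, and $\eta,\eta',\eta''$ depend only on the elementary branes.

By section 3.3, $\eta'$ and $\eta''$ are nonzero. Furthermore, $\eta$ and $\eta^\dagger$ are linearly independent. Otherwise a nontrivial real combination $c_1\delta_{h_1}X+c_2\delta_{h_2}X$ would be pure gauge. It could then not lift the zero mode, whereas its Yukawa coupling is $c_1+ic_2\neq0$.

Write the map $x\mapsto[\Pi\delta X,x]$ as $\Lambda d_0+d_\phi$. By the above, $\ker d_0$ is the commutant of $A_0,S,j$ and their adjoints. This is the algebra (5.2), extended to the spheres $\mathcal K'$ and the linked points by $S^\dagger xS$.

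We now apply (P) again, with parameter $1/\Lambda$. The modes orthogonal to $\mathfrak g_{\mathbb C}$ have masses of order $\Lambda v$. On $\mathfrak g_{\mathbb C}$, the mass-squared form tends to $v^2\operatorname{dist}(d_\phi x,\operatorname{ran}d_0)^2$.

For $x\in\mathfrak g_{\mathbb C}$, the matrix $[\phi,x]$ maps $\ker A_0$ to $\ker A_0^\dagger$ and vanishes on the complement. It is therefore orthogonal to every $[A_0,\tilde x]$. Likewise $[\phi^\dagger,x]$ is orthogonal to every $[A_0^\dagger,\tilde x]$. Since the Gram matrix of $\eta,\eta^\dagger$ is positive definite and independent of $N$, we obtain

$$\operatorname{dist}(d_\phi x,\operatorname{ran}d_0)^2\asymp\|[\phi,x]\|^2+\|[\phi^\dagger,x]\|^2 . \tag{5.5}$$

The symbol $\asymp$ means that the ratio lies between two positive constants independent of $N$.

For $y_u=y_d=0$, the right-hand side equals $6\|x_L-\operatorname{diag}(x_u,x_d)\|^2$. The norm of an electroweak generator on $\mathcal H$ is

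$$\|x\|^2=9N\big(\|x_L\|^2+|x_u|^2+|x_d|^2\big)+4|x_u|^2 .$$

Hence exactly four generators of $\mathfrak g$ acquire masses, and these are $\asymp v/\sqrt N$. The two charged ones are mass eigenstates by charge conservation.

We define $\kappa_N$ by writing their limiting mass at $y_u=y_d=0$ as $\kappa_Nv/\sqrt N$. Then $\kappa_N\asymp1$. Restoring $y_u$ and $y_d$ adds to $d_\phi x$ a term of size $O(N^{-1/2})\|x_L-\operatorname{diag}(x_u,x_d)\|$, so that

$$m_W=\frac{\kappa_Nv}{\sqrt N}\,\big(1+o(1)\big). \tag{5.6}$$

The generators with $x_L=\operatorname{diag}(x_u,x_d)$ commute with the full background and are exactly massless. They span $\mathfrak{su}(3)_c\oplus\mathfrak u(1)_Q\oplus\mathfrak u(1)_B\oplus\mathfrak u(1)_{\rm tr}$. All vector bosons outside $\mathfrak g$ are heavier than $v$ once $\Lambda$ is large and $v$ is small. This proves (b).

### 5.3 Fermion masses

**The case $m\neq0$.** By Lemma 4, the zero modes at $v=0$ are exactly

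$$\psi_L\otimes\mathcal M\otimes\mathcal P^*\quad\text{(left-handed)},\qquad\psi_R\otimes\mathcal M\otimes\mathcal P^*\quad\text{(right-handed)}, \tag{5.7}$$

together with their antiparticles. To first order in $v$, the links map this block into $\operatorname{Hom}(\mathcal P,\mathcal K'\otimes\mathcal P')$ and $\operatorname{Hom}(\mathcal K'\otimes\mathcal P',\mathcal K\otimes\mathcal M)$. These blocks have no zero modes, so the links do not contribute in (P).

The remaining variation is $\delta_{h_1}M\otimes A_1+\delta_{h_2}M\otimes A_2$. By (4.2), the Dirac mass matrix is

$$v\,(\Lambda A_0+\phi)\otimes1_{\mathcal P^*}+O(v^2). \tag{5.8}$$

The matrices $A_0$ and $\phi$ have orthogonal supports and orthogonal ranges. The singular values therefore fall into three groups:

- The nonzero singular values of $A_0$ give masses of at least $\Lambda v$.
- The first two rows of the table pair left-handed singlets with right-handed doublets. These are the mirror fermions, with mass $v$.
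- The last two rows pair left-handed doublets with right-handed singlets, with mass matrices $\kappa_Nv\,y_{u,d}/\sqrt N$.

By (5.6), the mirror fermions have mass $\asymp\sqrt N\,m_W$, and the last group has mass matrices $m_W(y_{u,d}+o(1))$. The hypercharge of a mode in (5.7) is the difference of the values of $Y$ on $\mathcal M$ and on $\mathcal P$. For the last group this gives three copies of each of the following fields.

| Space | Baryonic points | Leptonic point |
|---|---|---|
| $\mathbb C^2\otimes\ker A_L$ | $Q_L$, $\ Y=\frac13$ | $l_L$, $\ Y=-1$ |
| $\ker A_u^\dagger$ | $u_R$, $\ Y=\frac43$ | $\nu_R$, $\ Y=0$ |
| $\ker A_d^\dagger$ | $d_R$, $\ Y=-\frac23$ | $e_R$, $\ Y=-2$ |

At fixed $N$, the wave functions of the light fermions and vector bosons converge by (P), and so do their couplings. For each $N$ we choose $\Lambda$ so large, and then $v$ so small, that the errors in the couplings are below $1/N$ and those in the light masses are below $v/N$. We also take $v$ below half the smallest nonzero mass of the background at $v=0$. This proves (c), and completes the proof of Theorem 1. ∎

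**The case $m=0$.** There are now additional zero modes at $v=0$. By Lemmas 2 and 3, they all lie in the diagonal blocks $\operatorname{End}(\mathcal K\otimes\mathcal M)$, $\operatorname{End}(\mathcal K'\otimes\mathcal P')$ and $\operatorname{End}\mathcal P$. They form the gaugino sector.

The variation $\delta X$ has no component linking $\mathcal P$ directly to $\mathcal K\otimes\mathcal M$. This is the purpose of the intermediate spheres $\mathcal K'$. As a result, the gaugino sector does not couple to (5.7) at first order, and (5.8) is unchanged.

Since $\mathcal M_c=0$, the only color triplets in the gaugino sector link the baryonic points to the leptonic point. They form four Dirac fermions, whose two chiralities have equal charges. This proves Theorem 2. ∎

For $m=0$ the gaugino sector also contains the gluinos and many light color singlets, which we have not classified.

### 5.4 Further aspects

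**The hierarchy is of optimal order.** Consider any background with unbroken algebra $\mathfrak g$, on a space $\mathcal H$ consisting of $n_L$ doublets and some singlets of $SU(2)_L$. Switch on a small, electrically neutral doublet Higgs $\delta X^a=\varphi^a+\varphi^{a\dagger}$, orthogonal to the gauge orbit. By (P), $m_W^2=\sum_a\|\varphi^a\|^2/n_L$ at leading order. The Dirac operator changes in operator norm by at most

$$2\sum_a\|\varphi^a\|\le\sqrt{24\,n_L}\;m_W .$$

This bounds any mirror mass generated by the Higgs. Our backgrounds have $n_L=9N$, so they attain the bound up to a constant factor.

**Gauge couplings.** In the normalization of [2], the backgrounds of Theorem 1 have $g=g_{\rm YM}/\sqrt{9N}$ and $g_S=g_{\rm YM}/\sqrt{9N+4}$. The hierarchy therefore does not separate the weak and strong couplings.

**The extra $U(1)$ factors.** The commutant of a background is an associative algebra, so it contains the spectral projectors of each unbroken generator. The hypercharge has four distinct eigenvalues, and the electric charge has three. Hence the $U(1)$ factors in $\mathfrak g$ and in (b) are the fewest possible for the embedding of [2, 3].

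## 6 Discussion and conclusion

We have shown that softly broken $\mathcal N=4$ SYM, and the corresponding matrix model, has global minima whose light fermions are exactly three generations of the standard model with right-handed neutrinos. No Higgs expectation value or stabilization is assumed. The same construction solves the equations of [2] with the Dirac operator unchanged. There it gives three generations and replaces the ratio $\sqrt2$ between the mirror and $W$ masses by an arbitrarily large one.

These backgrounds are not yet realistic. The freedom in $U$ gives many massless scalars, some of them charged or colored, and the extra $U(1)$ bosons of [2] are still present. The equality of the lepton and quark mass matrices must be broken, and the neutrinos made light. The mirror Yukawa couplings are of order $g_{\rm YM}\sim g\sqrt N$, so at a fixed value of $g$ the tree-level analysis is reliable only for moderate $N$.

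The next step is to compute the one-loop potential on the moduli space (3.3). It decides whether the flat directions are lifted in favor of backgrounds of this type.

## Appendix A. Proof of Lemma 3

For a zero mode, (2.5) gives $[Z_i^\dagger,\lambda]=0$, and then $[Z_i,\lambda]=0$ by (2.3). Since $\mathcal K$ and $\mathcal K'$ are irreducible and inequivalent, $\lambda=0$. There remain the equations

$$[Z_a,\psi_3]=[Z_3,\psi_a],\qquad\varepsilon_{ab}[Z_a,\psi_b]=0 .$$

The grading $\mathcal H_0\oplus\mathcal H_1$ splits them into two square systems. By (3.4), their coefficients are Laurent polynomials in $u$. It therefore suffices to show that each has only the trivial solution for some $u\in\mathbb C^*$. Primes refer to $\mathcal K'$.

**First system.** Here $\psi_3$ has components $x:\mathcal H_0'\to\mathcal H_0$ and $y:\mathcal H_1'\to\mathcal H_1$. We write $\psi_a=\langle a|p+\varepsilon_{ab}\,q|b\rangle$ with $p,q:\mathcal H_1'\to\mathcal H_1$. Abbreviating $1\otimes x$ by $x$, the equations are

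$$pT'=x-y,\qquad Tq=T^{-1}x-yT'^{-1},\qquad q=-T^{-1}p,\qquad\operatorname{tr}_2(q+pT'^{-1})=0 .$$

The first three give $2p=xT'^{-1}-T^{-1}x$, and determine $q$ and $y$ in terms of $x$. The last one becomes

$$\big(2u^{-2}-2u^{-1}\operatorname{tr}_2(T^{-1}\sigma_3)+\operatorname{tr}_2T^{-2}\big)\,x=0 .$$

For small $|u|$ this forces $x=0$.

**Second system.** Here $\psi_3$ has components $\beta:\mathcal H_1'\to\mathcal H_0$ and $\gamma:\mathcal H_0'\to\mathcal H_1$. The field $\psi_a$ has components $x_a:\mathcal H_0'\to\mathcal H_0$ and $y_a:\mathcal H_1'\to\mathcal H_1$. The equations are

$$\langle a|\gamma=\beta E_a',\qquad E_a\beta-\gamma\langle a|=Ty_a-y_aT',$$

$$\varepsilon_{ab}\big(\langle a|y_b-x_b\langle a|\big)=0,\qquad\varepsilon_{ab}\big(E_ax_b-y_bE_a'\big)=0 .$$

Let $|u|$ be large. The first equation determines $\gamma$, which is $O(u^{-1}\|\beta\|)$. The second gives

$$y_a=-E_a\beta T'^{-1}+\gamma\langle a|T'^{-1}-u^{-2}TE_a\beta+O(u^{-3}\|\beta\|).$$

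We insert this into the third equation, using

$$\varepsilon_{ab}\langle a|E_b=-\operatorname{tr}_2T^{-1}=0,\qquad\varepsilon_{ab}E_a'\langle b|=T'^{-1},\qquad\varepsilon_{ab}\langle a|TE_b=-2 .$$

The result is $\varepsilon_{ab}x_b=3u^{-2}\beta|a\rangle+O(u^{-3}\|\beta\|)$. The fourth equation then reads

$$4u^{-2}E_a\beta|a\rangle=O(u^{-3}\|\beta\|).$$

Since $\|E_a\beta|a\rangle\|=\|\beta\|$, we obtain $\beta=0$, and all other components vanish with it. ∎

## Appendix B. Proof of Lemma 4

Consider

$$F_t(m)=\det(M_{\mathcal K}+m),\qquad G_t(m)=\det(M_{\operatorname{End}\mathcal K}+m).$$

These are polynomials in $m$, with coefficients real-analytic in $t$. Their leading homogeneous parts are $(\det m)^9$ and $(\det m)^{81}$. We must find zeros of $F$ that are not zeros of $G$. We first show that the two polynomials are coprime at one convenient point of $\mathcal T$, and then return to $t_*$ by analyticity.

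**Step 1: a sum-free spectrum.** Let $U$ be the cyclic shift $e_p\mapsto e_{p+1}$, and put $\tau_p=\vec n_p\cdot\vec\sigma$. Choose generic orientations, so that for all $p$

$$\vec n_p\!\cdot\!\vec n_{p+1}\ne0,\qquad\langle1|\tau_p\tau_{p+1}|2\rangle\ne0,\qquad0<|\Delta|<1,\qquad\Delta=\vec n_3\!\cdot\!(\vec n_2\times\vec n_1).$$

By Lemma 2, $F_t(0)\neq0$. We claim that for large $s$ the eigenvalues $z_\alpha$ of $Z_1+sZ_3$ satisfy

$$z_\alpha+z_\beta\ne z_\gamma\qquad\text{for all }\alpha,\beta,\gamma . \tag{B.1}$$

Let $\omega=e^{2\pi i/3}$. The matrix $\tau_3\tau_2\tau_1$ has eigenvalues $i\Delta\pm\sqrt{1-\Delta^2}$. Hence $T$ has six distinct unimodular eigenvalues $\omega^k\zeta$ and $\omega^k\zeta'$, with $\zeta^6\ne\zeta'^6$. The matrix $\langle1|T^{-2}|2\rangle$ is a weighted cyclic shift, with eigenvalues $\omega^k\zeta''$ and $\zeta''\neq0$.

Taking the Schur complement of the block $sT$, we see that $Z_1+sZ_3$ has six large eigenvalues, asymptotic to $s\omega^k\zeta$ and $s\omega^k\zeta'$. It also has three small ones, asymptotic to $-\omega^k\zeta''/s$.

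Suppose that $z_\alpha+z_\beta=z_\gamma$ for arbitrarily large $s$. Each case is impossible:

- If all three are large, or all three are small, two of them have limiting ratio $e^{\pm i\pi/3}$. This ratio does not occur.
- If only $z_\alpha$ and $z_\beta$ are large, their limiting ratio is $-1$, which does not occur either.
- If only $z_\gamma$ and one summand are large, they are the same eigenvalue. The other summand would then vanish.
- If exactly one is large, the sizes do not match.

This proves (B.1). An $SU(3)$ rotation of the $Z_i$ changes $F_t$ and $G_t$ by the same linear substitution in $m$. We may therefore assume that $Z_1$ itself satisfies (B.1). In particular, $Z_1$ is invertible.

**Step 2: coprimality at this point.** Suppose that $F_t$ and $G_t$ have a nonconstant common factor $P$. The determinant of a generic symmetric matrix is irreducible, so we can normalize the leading part of $P$ to be $(\det m)^k$ with $k\ge1$.

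In the basis $(\lambda,\psi_1,\psi_2,\psi_3)$, let $m_r=\operatorname{diag}(r,r,r^{-1},r^{-1})$. Then $P(\mu m_r)$ is monic in $\mu$. The product of its roots has modulus $|P(0)|\ne0$, independently of $r$.

The $(\psi_2,\psi_3)$ block of $M_{\mathcal K}$ is the invertible matrix

$$J=\begin{pmatrix}0&-Z_1\\Z_1&0\end{pmatrix}.$$

Choose $\epsilon>0$ such that $J+\mu/r$ has a uniformly bounded inverse for $|\mu|\le\epsilon r$. In that range, the Schur complement of this block in $M_{\mathcal K}+\mu m_r$ is $r\mu+O(1)$. So every root of $F_t(\mu m_r)$ is either $O(1/r)$ or larger than $\epsilon r$ in modulus. For large $r$, the factor $P$ must therefore have a root $\mu_r$ of the second kind.

This root is an eigenvalue of $-m_r^{-1/2}Mm_r^{-1/2}$, both on $\mathcal K$ and on $\operatorname{End}\mathcal K$. After division by $r$, these operators converge to $0\oplus(-J)$, with $Z_1$ acting by commutators in the second case. A limit point of $\mu_r/r$ is thus a common nonzero eigenvalue of the two limits. This means $z_\alpha=\pm(z_\beta-z_\gamma)$ for some $\alpha,\beta,\gamma$, contradicting (B.1).

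**Step 3: coprimality on a dense set.** The polynomials $F_t$ and $G_t$ are coprime exactly when the resultant in $\mu$ of $F_t(m+\mu1)$ and $G_t(m+\mu1)$ is a nonzero polynomial in $m$. Its coefficients are real-analytic on the connected manifold $\mathcal T$. By Step 2, coprimality holds on a dense subset of $\mathcal T$.

**Step 4: the neighborhood of $t_*$.** At $(t_*,0)$ the operator $M_{\mathcal K}$ has corank one. The derivative of $F$ along $\delta_h$ is therefore a nonzero multiple of the Yukawa coupling, and by (4.2) it maps onto $\mathbb C$.

By the implicit function theorem, the set $\Sigma=\{F=0\}$ is, near $(t_*,0)$, a connected real-analytic manifold. It projects submersively onto a neighborhood of $m=0$. After shrinking $\Sigma$, the corank is one and (4.2) can be arranged at each of its points. By Lemmas 2 and 3, we may also assume that $M+m$ is invertible there on $\mathcal K'$ and on $\operatorname{Hom}(\mathcal K',\mathcal K)$.

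Now take $t$ close to $t_*$ with $F_t$ and $G_t$ coprime. By continuity of the roots of $F_t(\mu1)$, the hypersurface $F_t=0$ passes close to $m=0$. The common zeros of $F_t$ and $G_t$ have complex codimension at least two, so $G$ does not vanish identically on $\Sigma$.

Hence $\{G\ne0\}$ is open and dense in $\Sigma$, and its projection is open and dense in a neighborhood of $m=0$. Removing the zeros of the nonzero polynomials $\det m$ and $\det(M_{\operatorname{End}\mathcal K'}+m)$ completes the proof. ∎
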